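\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\EWP}{\EE_g^{\mathrm{WP}}}
\newcommand{\Nosc}{N^{\mathrm{osc}}}
\newcommand{\bad}{\mathbf 1_{\mathrm{bad}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}

\title[The number variance of twisted Laplacians]{The number variance of twisted Laplacians:\\ a short proof}
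\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Monk showed that the smoothed number variance of a randomly twisted Laplacian on a Weil--Petersson random hyperbolic surface approaches the GOE or GUE value, when first the genus tends to infinity and then the width $1/L$ of the spectral window tends to zero. We give a short proof of their theorem. The earlier estimates for non-simple and intersecting geodesics are replaced by one deterministic lemma, which bounds a weighted count of all short closed geodesics by the same count over a family of disjoint simple ones. The error term improves from $O(L^{-2}\log L)$ to $O(L^{-2})$, and the result for Dirac operators follows at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

According to Bohigas, Giannoni and Schmit \cite{BGS}, the energy levels of a generic chaotic system should fluctuate like the eigenvalues of a large random matrix. The relevant ensemble is the orthogonal one (GOE) when time reversal is a symmetry, and the unitary one (GUE) when it is not. Berry \cite{Berry} traced the difference between the two to the pairing of a periodic orbit with its reverse. Rudnick \cite{Rudnick} obtained the GOE variance for a smoothed eigenvalue count by averaging over hyperbolic surfaces of large genus with the Weil--Petersson measure, and Naud \cite{Naud} obtained both variances for random covers of a fixed surface. Marklof and Monk \cite{MM} then treated Weil--Petersson surfaces with a random Aharonov--Bohm flux. Our aim is to give a simpler proof of their theorem.

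The main term in these results comes from disjoint simple closed geodesics. The work lies in discarding all other geodesics, to which Mirzakhani's integration formula does not directly apply. For this, \cite{MM} refers to \cite[\S\S4--6]{Rudnick}. There the pairs of geodesics are sorted into several classes, with separate arguments to handle the unbounded weight of very short geodesics. These arguments rest on an estimate of Mirzakhani and Petri \cite[Proposition 4.5]{MP}, which is proved by bounding intersection numbers, then the topology of the subsurface filled by a tuple of geodesics, and then the number of geodesics in that subsurface. Rudnick's recent study of homology classes \cite{Rudnick26} relies on the same estimate. For the untwisted Laplacian, Rudnick and Wigman \cite{RW} found a quicker route through the Poisson limit theorem of \cite{MP}, but it gives convergence in distribution, which does not imply convergence of the variance.

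We use none of these estimates, nor the Poisson limit theorem. Instead we show that a surface on which the short geodesics misbehave carries a single separating family of disjoint simple geodesics which controls \emph{all} short geodesics, weights included (Lemma \ref{lemMain}). One application of the integration formula then discards every such surface. On the remaining surfaces the fluxes through the short geodesics are pairwise independent, and the variance is read off directly. Apart from textbook facts on surfaces, the inputs are the trace formula, the integration formula with the standard volume estimates, and the Margulis lemma.

Several ideas are borrowed. The overall scheme is Rudnick's, and the use of the homology classes of non-separating curves comes from \cite{MM}. Writing the limiting variance as one integral is suggested by the use of Campbell's formula in \cite{RW}. Enclosing intersecting geodesics in a subsurface with short boundary is the idea behind \cite[Proposition 4.5]{MP}, and Monk and Thomas \cite{MT} showed that pairs of pants and one-holed tori suffice to detect intersections. What we add is that many such small subsurfaces, chosen disjoint, also \emph{count} the intersecting geodesics.

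We now fix notation. Let $X=\Gamma\backslash\HH$ be a closed oriented hyperbolic surface of genus $g$, with $\Gamma\subset\PSL(2,\RR)$, and let $\chi$ be a unitary character of $\Gamma$. The twisted Laplacian is the hyperbolic Laplacian on functions satisfying $\varphi(cz)=\chi(c)\varphi(z)$ for $c\in\Gamma$. Write its eigenvalues as $\frac14+r_j^2\geq0$. Let $f:\RR\to\CC$ be even, and assume that $\hat f(x)=\frac1{2\pi}\int_\RR f(r)\e^{-irx}dr$ is smooth and compactly supported. For $L,\tau>0$ put
\[
N_{f,L,\tau}=\sum_{j\geq0}h(r_j),\qquad h(r)=f(L(r-\tau))+f(L(r+\tau)),
\]
so that
\begin{equation}\label{hhat}
\hat h(x)=\frac2L\cos(\tau x)\,\hat f\Big(\frac xL\Big).
\end{equation}
Selberg's trace formula \cite{Hejhal}, with the two orientations of each geodesic combined, reads
\begin{equation}\label{STF}
N_{f,L,\tau}=(g-1)\int_\RR h(r)\,r\tanh(\pi r)\,dr+\Nosc,\qquad
\Nosc=\sum_\gamma A(\ell_\gamma,\chi(\gamma)).
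\end{equation}
Here $\gamma$ runs over the unoriented primitive closed geodesics of $X$, $\ell_\gamma$ is the length of $\gamma$, and
\begin{equation}\label{Adef}
A(x,u)=\sum_{n\geq1}\frac{x\,\hat h(nx)}{\sinh(nx/2)}\,\re(u^n)\qquad(x>0,\ |u|=1).
\end{equation}
Since $A(x,\bar u)=A(x,u)$, either orientation may be used to evaluate $\chi(\gamma)$.

For $q\in\NN$ let $U_q$ be the group of $q$th roots of unity, and let $U_\infty$ be the unit circle. We write $du$ for the Haar probability measure on $U_q$. Choose $X$ according to the Weil--Petersson probability measure on moduli space, and then choose $\chi$ according to the Haar probability measure on $\Hom(\Gamma,U_q)$. Denote the expectations by $\EWP$ and $\EE_\chi$, and put $\EE_{g,q}=\EWP\,\EE_\chi$. This is the ensemble $\mu_{g,q}$ of \cite[\S3]{MM}: a basis of $H_1(X;\ZZ)$ identifies $\Hom(\Gamma,U_q)$ with $U_q^{2g}$, and Haar measure with the flux distribution used there. As Haar measure does not depend on the basis, no marking is needed. The number variance is
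\[
\Sigma^2_{g,q}(L,\tau;f)=\EE_{g,q}\Big[\big|N_{f,L,\tau}-\EE_{g,q}[N_{f,L,\tau}]\big|^2\Big],
\]
and its random matrix counterparts are
\[
\Sigma^2_{\mathrm{GUE}}(f)=\int_\RR|x|\,|\hat f(x)|^2dx,\qquad \Sigma^2_{\mathrm{GOE}}(f)=2\,\Sigma^2_{\mathrm{GUE}}(f).
\]

\begin{thm}\label{thm1}
Let $f$ be as above, $\tau>0$, $L\geq2$ and $q\in\NN\cup\{\infty\}$. Then the large genus limit of the variance exists, and
\[
\lim_{g\to\infty}\Sigma^2_{g,q}(L,\tau;f)=
\begin{cases}
\Sigma^2_{\mathrm{GOE}}(f)+O(L^{-2})&(q=1,2)\\
\Sigma^2_{\mathrm{GUE}}(f)+O(L^{-2})&(3\leq q\leq\infty),
\end{cases}
\]
with implied constants depending only on $f$ and $\tau$.
\end{thm}

This contains \cite[Theorem 1]{MM}, where the error term is $O(L^{-2}\log L)$. The case $q=1$ is Rudnick's theorem.

Section \ref{secMulti} collects what we need about families of disjoint simple geodesics. The main lemma is proved in Section \ref{secMain} and Theorem \ref{thm1} in Section \ref{secProof}. Dirac operators are the subject of Section \ref{secDirac}.

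\section{Multicurves}\label{secMulti}

A \emph{multicurve} is a set of pairwise disjoint, unoriented, simple closed geodesics on $X$. It is \emph{separating} if its complement is disconnected.

\begin{lem}\label{lemPhase}
Fix $X$ and a non-separating multicurve $\{\gamma_1,\dots,\gamma_k\}$, oriented in any way. Then $\chi(\gamma_1),\dots,\chi(\gamma_k)$ are independent and uniformly distributed in $U_q$.
\end{lem}

\begin{proof}
By the change of coordinates principle \cite[\S1.3]{FM}, the classes of the $\gamma_i$ form part of a basis of $H_1(X;\ZZ)$. The values of $\chi$ on a basis are independent and uniform.
\end{proof}

Let $V_{g,n}(x_1,\dots,x_n)$ be the Weil--Petersson volume of the moduli space of genus $g$ surfaces with $n$ geodesic boundary components of lengths $x_i$. Put $V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$. Consider a topological type (that is, a mapping class group orbit) of ordered multicurves $(\gamma_1,\dots,\gamma_k)$, which cut the surface into pieces of signatures $(g_i,n_i)$, $1\leq i\leq p$. Mirzakhani's integration formula \cite{Mir07}, in the form \cite[Theorem 2.2]{MP}, states that the sum over this type satisfies
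\begin{equation}\label{MIF}
\EWP\Big[\sum F(\ell_{\gamma_1},\dots,\ell_{\gamma_k})\Big]
=\frac{C}{V_g}\int_{\RR_{>0}^k}F(x)\prod_{i=1}^pV_{g_i,n_i}(x^{(i)})\;x_1\cdots x_k\,dx
\end{equation}
whenever the integral converges absolutely. Here $x^{(i)}$ lists the boundary lengths of the $i$th piece, and $0<C\leq1$ depends only on the type. For $g$ large there is exactly one non-separating type; its piece has signature $(g-k,2k)$, and $C=2^{-k}$.

We use the following volume estimates from \cite{Mir13,MZ,MP}; see \cite[\S2.5, Proposition 3.1 and Lemma 3.2]{MP}.
\begin{itemize}
\item[(a)] $V_{g,n}(x)\leq\e^{(x_1+\dots+x_n)/2}\,V_{g,n}$ for all $g,n,x$.
\item[(b)] For fixed $k$ and $x\in\RR_{>0}^{2k}$, we have
$\displaystyle\lim_{g\to\infty}\frac{V_{g-k,2k}(x)}{V_g}=\prod_{i=1}^{2k}\frac{\sinh(x_i/2)}{x_i/2}$. Also $V_{g-k,2k}/V_g\to1$.
\item[(c)] For fixed $p\geq2$ and $n_1,\dots,n_p\geq1$, we have $\sum\prod_{i}V_{g_i,n_i}=O(V_g/g)$. The sum is over all $g_1,\dots,g_p\geq0$ such that the numbers $2g_i-2+n_i$ are positive and add up to $2g-2$.
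\end{itemize}
Define the measure
\[
dm(x)=\frac{2\sinh^2(x/2)}{x}\,dx\qquad(x>0).
\]
The next lemma is the usual consequence of these facts; compare \cite[Proposition 4.2]{MP}.

\begin{lem}\label{lemInt}
Let $F:\RR_{>0}^k\to\CC$ be measurable, with bounded support and with $x_1\cdots x_kF(x)$ bounded. Then, summing over ordered multicurves with $k$ members, as $g\to\infty$,
\begin{align}
\EWP\Big[\sum_{\text{\rm non-sep.}}F(\ell_{\gamma_1},\dots,\ell_{\gamma_k})\Big]&\to\int F(x)\,dm(x_1)\cdots dm(x_k),\label{nonsep}\\
\EWP\Big[\sum_{\text{\rm sep.}}|F(\ell_{\gamma_1},\dots,\ell_{\gamma_k})|\Big]&=O(1/g).\label{sep}
\end{align}
\end{lem}

\begin{proof}
By \eqref{MIF}, the left side of \eqref{nonsep} equals
\[
2^{-k}\int F(x)\,\frac{V_{g-k,2k}(x_1,x_1,\dots,x_k,x_k)}{V_g}\,x_1\cdots x_k\,dx .
\]
By (a) and (b) the integrand is uniformly bounded, and dominated convergence gives \eqref{nonsep}. By \eqref{MIF} and (a), a separating type contributes $O(\prod_iV_{g_i,n_i}/V_g)$ to \eqref{sep}. A type is determined by the genera $g_i$ and by which pieces lie on the two sides of each curve. The number of choices for the latter is bounded in terms of $k$, so (c) gives \eqref{sep}.
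\end{proof}

\section{Main Lemma}\label{secMain}

Fix $R>0$. In this section, implied constants depend only on $R$. Let $\cP$ be the finite set of unoriented primitive closed geodesics on $X$ of length at most $R$, and put
\[
W=\sum_{\gamma\in\cP}\ell_\gamma^{-1/2}.
\]
Call $X$ \emph{good} if $\{\alpha,\beta\}$ is a non-separating multicurve for all $\alpha,\beta\in\cP$, the case $\alpha=\beta$ included. Otherwise call $X$ \emph{bad}.

Recall that two elements of $\Gamma\setminus\{1\}$ commute exactly when they have the same axis. We use the Margulis lemma in the following form \cite[Theorem 8.3.1]{Beardon}: if $a,c\in\Gamma$ do not commute, then
\begin{equation}\label{Margulis}
\sinh\frac{d(w,aw)}2\,\sinh\frac{d(w,cw)}2\geq1\qquad\text{for all }w\in\HH.
\end{equation}

\begin{lem}\label{lemMain}
Every bad surface carries a multicurve $\cS$, all of whose members have length at most $4R$, such that
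\begin{itemize}
\item[(i)] $W\ll\sum_{\gamma\in\cS}\ell_\gamma^{-1/2}$;
\item[(ii)] some subset of $\cS$ with at most three members is separating.
\end{itemize}
\end{lem}

\begin{proof}
If $\cP$ is a multicurve, take $\cS=\cP$. Otherwise there are \emph{crossings}, by which we mean points where two members of $\cP$, or two branches of one member, meet. There are finitely many. Let $\cK\subset\cP$ be the set of geodesics that pass through a crossing, and let $Z$ be a maximal set of crossings at mutual distances greater than $R$.

\smallskip
\emph{Step 1: the size of $Z$ controls $\cK$.} Let $z$ be a crossing and $\tilde z\in\HH$ a lift of it. The two branches at $z$ lift to distinct axes through $\tilde z$. They give non-commuting elements $a,b\in\Gamma$, which move $\tilde z$ by the lengths of the corresponding geodesics, hence by at most $R$. Any $c\in\Gamma\setminus\{1\}$ fails to commute with $a$ or with $b$. So \eqref{Margulis} gives
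\[
d(\tilde z,c\tilde z)\geq\varepsilon,\qquad\text{where }\sinh(\varepsilon/2)\sinh(R/2)=1.
\]
Taking $c=a,b$ shows that all members of $\cK$ have length at least $\varepsilon$. Moreover, the open discs of radius $\varepsilon/2$ about the points of $\Gamma\tilde z$ are disjoint. Comparing areas, only $O(1)$ elements of $\Gamma$ move $\tilde z$ by at most $3R$. By maximality, each $\gamma\in\cK$ passes within distance $R$ of some $z\in Z$, and so is represented by an element that moves $\tilde z$ by at most $3R$. Hence
\begin{equation}\label{KZ}
\sum_{\gamma\in\cK}\ell_\gamma^{-1/2}\leq\varepsilon^{-1/2}|\cK|\ll|Z|.
\end{equation}

\smallskip
\emph{Step 2: each point of $Z$ gives a subsurface.} For $z\in Z$ choose two branches crossing at $z$, and let $G_z$ be the union of the one or two geodesics containing them. This is a connected graph of total length at most $2R$, lying within distance $R/2$ of $z$. The graphs $G_z$ are therefore disjoint from each other. They are also disjoint from the members of $\cP\setminus\cK$.

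Choose a spanning tree of $G_z$. The edges outside the tree give generators of $\pi_1(G_z)$. The image of this group in $\Gamma$ contains $a$ and $b$, so two of the generators have non-commuting images. Let $Y_z$ be a regular neighbourhood of the union of the tree and these two edges, taken so thin that the disjointness above persists. Then $\pi_1(Y_z)$ has non-abelian image in $\Gamma$. Since $Y_z$ has Euler characteristic $-1$, it is a pair of pants or a one-holed torus. None of its boundary curves is contractible in $X$, because capping one off leaves an annulus or a torus, whose fundamental group is abelian. Each boundary curve is homotopic to a closed path that runs at most twice along each edge of $G_z$, so its geodesic representative has length at most $4R$.

\smallskip
\emph{Step 3: the multicurve.} Let $\cS$ consist of $\cP\setminus\cK$ and the geodesic representatives of the boundary curves of all the $Y_z$. Disjoint non-contractible simple closed curves have simple geodesic representatives, which are equal or disjoint \cite[\S1.2]{FM}. So $\cS$ is a multicurve.

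A member of $\cS$ arises from at most two of the $Y_z$. Indeed, of three disjoint isotopic boundary curves belonging to different $Y_z$, one lies in an annulus bounded by the other two. The subsurface to which it belongs would then lie in that annulus, and its fundamental group would have abelian image. Thus
\[
|Z|\leq2|\cS|\ll\sum_{\gamma\in\cS}\ell_\gamma^{-1/2}.
\]
Together with \eqref{KZ} and $\cP\setminus\cK\subset\cS$, this proves (i).

For (ii), take any $z\in Z$. The one or three boundary curves of $Y_z$ add up to zero in $H_1(X;\ZZ/2\ZZ)$. If two of them have the same geodesic representative, discard those two. We are left with one or three distinct members of $\cS$ whose classes add up to zero. These separate $X$, since otherwise some loop would cross their union exactly once.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secProof}

We first show that bad surfaces are negligible.

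\begin{prop}\label{propBad}
For fixed $R$ we have $\EWP[\bad W^2]=O(1/g)$ as $g\to\infty$.
\end{prop}

\begin{proof}
Let $X$ be bad. By Lemma \ref{lemMain}(i), $W^2\ll\sum_{\alpha,\beta\in\cS}(\ell_\alpha\ell_\beta)^{-1/2}$. Adding $\alpha$ and $\beta$ to a fixed subset as in Lemma \ref{lemMain}(ii) gives a separating multicurve $\cT\subset\cS$ with at most five members. All lengths are at most $4R$, so $(\ell_\alpha\ell_\beta)^{-1/2}\ll\prod_{\gamma\in\cT}\ell_\gamma^{-1}$. Each $\cT$ arises from at most $25$ pairs $(\alpha,\beta)$. Hence
\[
\bad W^2\ll\sum_{\cT}\prod_{\gamma\in\cT}\ell_\gamma^{-1},
\]
where $\cT$ now runs over all separating multicurves with at most five members, each of length at most $4R$. Apply \eqref{sep} with $k=1,\dots,5$.
\end{proof}

We need one estimate for the repetitions $n\geq2$ in \eqref{Adef}. The quotient
\[
\frac{\sinh(nx/2)}{\sinh(x/2)}=\sum_{j=0}^{n-1}\e^{(n-1-2j)x/2}
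\]
is at least $n$ and at least $\e^{(n-1)x/2}$, hence at least $n^{1/2}\e^{(n-1)x/4}$. Therefore
\begin{equation}\label{rho}
\rho(x):=\sum_{n\geq2}\frac{\sinh(x/2)}{\sinh(nx/2)}
\leq\e^{-x/8}\sum_{j\geq1}\frac{\e^{-jx/8}}{\sqrt j}
\leq\e^{-x/8}\int_0^\infty\frac{\e^{-tx/8}}{\sqrt t}\,dt
=\sqrt{\frac{8\pi}x}\;\e^{-x/8}.
\end{equation}
Since $|\hat h|\ll1/L$ by \eqref{hhat}, it follows that
\begin{equation}\label{Aapprox}
A(x,u)=\frac{x}{\sinh(x/2)}\Big(\hat h(x)\re u+O\big(\rho(x)/L\big)\Big),
\end{equation}
with an implied constant depending only on $f$.

\begin{prop}\label{propVar}
For fixed $f,L,\tau$ and $q$,
\[
\lim_{g\to\infty}\Sigma^2_{g,q}(L,\tau;f)=\int_0^\infty\!\!\int_{U_q}|A(x,u)|^2\,du\,dm(x).
\]
\end{prop}

\begin{proof}
The first term in \eqref{STF} is not random, so $\Sigma^2_{g,q}$ is the variance of $\Nosc$. Choose $R$ so that $\hat h$ is supported in $[-R,R]$. Then $A(x,u)$ vanishes for $x>R$, and $|A(x,u)|\ll x^{-1/2}$ by \eqref{rho} and \eqref{Aapprox}. (In this proof, constants may depend on $f$ and $L$.) Put
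\[
A_1(x)=\int_{U_q}A(x,u)\,du,\qquad A_2(x)=\int_{U_q}|A(x,u)|^2\,du.
\]
If $X$ is good, Lemma \ref{lemPhase} gives
\begin{align*}
\EE_\chi[\Nosc]&=\sum_\alpha A_1(\ell_\alpha),\\
\EE_\chi\big[|\Nosc|^2\big]&=\sum_\alpha A_2(\ell_\alpha)+\sum_{(\alpha,\beta)}A_1(\ell_\alpha)\overline{A_1(\ell_\beta)},
\end{align*}
where the sums run over the ordered non-separating multicurves with one and two members respectively. If $X$ is bad, both sides of both equations are $O(W+W^2)$. This is $O(W^2)$, because $\cP$ is then non-empty and $W\geq R^{-1/2}$. So the two equations hold for every $X$ with an error $O(\bad W^2)$. Averaging over $X$, we obtain from Proposition \ref{propBad} and \eqref{nonsep} that
\[
\EE_{g,q}[\Nosc]\to\int A_1\,dm,\qquad
\EE_{g,q}\big[|\Nosc|^2\big]\to\int A_2\,dm+\Big|\int A_1\,dm\Big|^2 .
\]
The variance therefore tends to $\int A_2\,dm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
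Insert \eqref{Aapprox} into Proposition \ref{propVar}. We have $(x/\sinh(x/2))^2\,dm(x)=2x\,dx$, and $\int_0^\infty(\rho+\rho^2)\,x\,dx<\infty$ by \eqref{rho}. Hence
\[
\lim_{g\to\infty}\Sigma^2_{g,q}(L,\tau;f)=\int_{U_q}2(\re u)^2\,du\;\int_0^\infty x\,|\hat h(x)|^2dx+O(L^{-2}).
\]
As $2(\re u)^2=1+\re(u^2)$, the first integral equals $2$ for $q=1,2$ and $1$ for $3\leq q\leq\infty$. By \eqref{hhat}, the second is
\[
2\int_0^\infty t\,|\hat f(t)|^2\big(1+\cos(2\tau Lt)\big)\,dt=\Sigma^2_{\mathrm{GUE}}(f)+O\big((\tau L)^{-2}\big),
\]
where we used that $\hat f$ is even and integrated the oscillating term by parts twice.
\end{proof}

\section{Dirac operators}\label{secDirac}

The second theorem of Marklof and Monk \cite[\S8]{MM} needs no further estimates. Let $q$ be even or $\infty$, and let $\overline\Gamma$ be the preimage of $\Gamma$ in $\SL(2,\RR)$. Fix a spin structure on $X$, that is, a character $\chi_0:\overline\Gamma\to\{\pm1\}$ with $\chi_0(-1)=-1$. The $U_q$-valued characters of $\overline\Gamma$ that send $-1$ to $-1$ are the products $\chi_0\chi$ with $\chi\in\Hom(\Gamma,U_q)$, and each defines a Dirac operator on $X$. Choosing $(X,\chi)$ as before gives the ensemble of \cite{MM}, whatever the choice of $\chi_0$.

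Define $N_{f,L,\tau}$ using the non-negative eigenvalues $r_j$ of this operator, with zero given half its multiplicity. For $q=2$ the eigenvalues come in Kramers pairs, and $N_{f,L,\tau}$ is then divided by $2$. Let $\widetilde\Sigma^2_{g,q}(L,\tau;f)$ be the variance of the resulting count, and put $\Sigma^2_{\mathrm{GSE}}(f)=\frac14\Sigma^2_{\mathrm{GOE}}(f)$.

\begin{thm}\label{thmDirac}
For $f,\tau,L$ as in Theorem \ref{thm1},
\[
\lim_{g\to\infty}\widetilde\Sigma^2_{g,q}(L,\tau;f)=
\begin{cases}
\Sigma^2_{\mathrm{GSE}}(f)+O(L^{-2})&(q=2)\\
\Sigma^2_{\mathrm{GUE}}(f)+O(L^{-2})&(q=4,6,\dots,\infty).
\end{cases}
\]
\end{thm}

\begin{proof}
The trace formula of Bolte and Stiepan \cite[Theorem 1]{BS} expresses $\sum_jh(r_j)$ as in \eqref{STF}, with $\coth$ in place of $\tanh$ and $\sigma_\gamma\chi(\gamma)$ in place of $\chi(\gamma)$. Here $\sigma_\gamma=\pm1$ is the value of $\chi_0$ on a representative of $\gamma$ with positive trace; it depends neither on $\chi$ nor on the orientation of $\gamma$. Since $-1\in U_q$, Lemma \ref{lemPhase} holds for the phases $\sigma_\gamma\chi(\gamma)$ too. The proof of Proposition \ref{propVar} used nothing else about the phases, so the variance of $\sum_jh(r_j)$ has the same limit as in Theorem \ref{thm1}. For $q=2$, halving the count divides the variance by $4$.
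\end{proof}

\begin{thebibliography}{99}

\bibitem{Beardon} A.~F. Beardon, \emph{The Geometry of Discrete Groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Berry} M.~V. Berry, Semiclassical theory of spectral rigidity, Proc. Roy. Soc. London Ser. A 400 (1985), 229--251.

\bibitem{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, Characterization of chaotic quantum spectra and universality of level fluctuation laws, Phys. Rev. Lett. 52 (1984), 1--4.

\bibitem{BS} J. Bolte and H.-M. Stiepan, The Selberg trace formula for Dirac operators, J. Math. Phys. 47 (2006), 112104.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{Hejhal} D.~A. Hejhal, \emph{The Selberg Trace Formula for $\PSL(2,\RR)$, Vol.~1}, Lecture Notes in Mathematics 548, Springer, 1976.

\bibitem{MM} J. Marklof and L. Monk, The moduli space of twisted Laplacians and random matrix theory, Int. Math. Res. Not. (2024), rnae239; arXiv:2407.10778.

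\bibitem{Mir07} M. Mirzakhani, Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces, Invent. Math. 167 (2007), 179--222.

\bibitem{Mir13} M. Mirzakhani, Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus, J. Differential Geom. 94 (2013), 267--300.

\bibitem{MP} M. Mirzakhani and B. Petri, Lengths of closed geodesics on random surfaces of large genus, Comment. Math. Helv. 94 (2019), 869--889; arXiv:1710.09727.

\bibitem{MZ} M. Mirzakhani and P. Zograf, Towards large genus asymptotics of intersection numbers on moduli spaces of curves, Geom. Funct. Anal. 25 (2015), 1258--1289.

\bibitem{MT} L. Monk and J. Thomas, The tangle-free hypothesis on random hyperbolic surfaces, Int. Math. Res. Not. (2022); arXiv:2008.09363.

\bibitem{Naud} F. Naud, Random covers of compact surfaces and smooth linear spectral statistics, arXiv:2209.07941.

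\bibitem{Rudnick} Z. Rudnick, GOE statistics on the moduli space of surfaces of large genus, Geom. Funct. Anal. 33 (2023), 1581--1607.

\bibitem{Rudnick26} Z. Rudnick, Closed geodesics in homology classes on random hyperbolic surfaces of large genus, arXiv:2607.06263.

\bibitem{RW} Z. Rudnick and I. Wigman, On the central limit theorem for linear eigenvalue statistics on random surfaces of large genus, J. Anal. Math. 151 (2023), 293--302.

\end{thebibliography}

\end{document}
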